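\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{idef}[ithm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}
\newcommand{\Qp}{\overline{\Q}_p}\newcommand{\Zp}{\overline{\Z}_p}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}\newcommand{\cW}{\mathcal W}\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fa}{\mathfrak a}
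\newcommand{\GL}{\mathrm{GL}}\newcommand{\dR}{\mathrm{dR}}\newcommand{\dif}{\mathrm{dif}}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\st}{\mathrm{st}}\newcommand{\pst}{\mathrm{pst}}
\newcommand{\hS}{\widehat\Sigma}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\res}{res}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gal}{Gal}

\title{Approximation of eigenforms of infinite slope on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which automorphic eigenforms of infinite slope can be approximated $p$-adically by eigenforms of finite slope and the same tame level. For an arbitrary reductive group, we prove that an eigensystem of depth zero at $p$, occurring in cohomological degrees of one parity, satisfies every congruence that holds for all eigensystems of Iwahori level. For residually irreducible eigensystems on definite unitary groups, this property characterizes depth zero. We deduce that, in any rank, such an eigensystem is a $p$-adic limit of eigensystems unramified at $p$ if it is supercuspidal of depth zero, has a generic Hodge line and remains irreducible over the cyclotomic tower. The proofs combine Lefschetz numbers, the Dwork--Robba bounds for $p$-adic differential equations, and the vanishing of adjoint Selmer groups.
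\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. By an \emph{eigensystem} we mean a system of Hecke eigenvalues at the good primes, with values in $\Zp$. The level away from $p$ stays fixed throughout.

A modular eigenform of finite slope lies in a Hida or Coleman family, and is therefore a $p$-adic limit of other eigenforms. In infinite slope the eigencurve is of no direct help. Coleman and Stein \cite{CS} asked which eigenforms of infinite slope are limits of eigenforms of finite slope. They approximated Teichm\"uller twists of forms of finite slope. They also found a form that cannot be approximated: it violates a congruence, going back to Hatada, that all the candidates satisfy. Conti \cite{Con} studied convergent sequences of eigenforms along which a Frobenius eigenvalue at $p$ also has a non-zero limit. He showed, under residual hypotheses, that such a sequence of $p$-supercuspidal forms is eventually CM. Sequences subject to no condition at $p$ are called \emph{weak families} there. Their classification, which contains the question of Coleman and Stein, is left open.

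We consider this question for general reductive groups. Weak congruences are plentiful: a given eigensystem occurs modulo $p^m$ in spaces of forms with quite different behavior at $p$, see \cite{EP,FS}. However, an eigenvector modulo $p^m$ need not lift to an eigenvector in characteristic zero, so these results do not see obstructions such as Hatada's. The following notion records exactly those obstructions.

\begin{idef}\label{idef}
Let $\cH$ be the Hecke algebra at the good primes. An eigensystem $x$ \emph{lies in the hull} of a set $\Sigma$ of eigensystems if
\[ |x(h)|\le\sup_{y\in\Sigma}|y(h)|\qquad\text{for every }h\in\cH\otimes\Qp. \]
\end{idef}

Equivalently, each congruence $y(h)\equiv a \pmod{p^c}$, $c\in\R$, that holds for all $y\in\Sigma$ also holds for $x$. Limits of elements of $\Sigma$ lie in the hull.

Our first result concerns the cohomology of the locally symmetric spaces of any connected reductive group $G/\Q$. It makes no assumption on $p$ and uses no Galois representations. We say that an eigensystem has \emph{pure parity} if it occurs only in even, or only in odd, cohomological degrees. This is automatic when $G(\R)$ is compact, and it holds for elliptic cusp forms of weight at least $2$.

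\begin{ithm}[cf. Theorem \ref{main}]\label{iA}
Let $x$ be an eigensystem of pure parity for $G$.
\begin{enumerate}
\item If $x$ has depth zero at $p$, then $x$ lies in the hull of the eigensystems of Iwahori level at $p$, all of which have finite slope.
\item Whatever its component at $p$, $x$ lies in the hull of the eigensystems of the same level whose weights are farther than any given distance from the walls.
\end{enumerate}
\end{ithm}

In particular, no congruence of Hatada's kind obstructs the approximation of such a form of depth zero, on any group. If $\Sigma$ is finite modulo every power of $p$, its hull is its closure. Hence the analogue for $G$ of the finiteness conjecture of Kiming, Rustom and Wiese \cite{KRW} implies a positive answer to the question of Coleman and Stein in depth zero. It also implies that every eigensystem of pure parity is a limit of eigensystems of the same level and large weight (Corollary \ref{finite}).

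For unitary groups we go further, without any finiteness conjecture. Let $F$ be a CM field in which the odd prime $p$ splits completely, and let $G$ be a definite unitary group in $n\ge2$ variables as in Section \ref{secunit}. An eigensystem $x$ has a Galois representation $\rho_x$ of $G_F$. When $\rho_x$ is irreducible, $x$ determines a representation $\pi_v$ of $\GL_n(\Q_p)$ at each $p$-adic place $v$.

\begin{ithm}[cf. Theorem \ref{iff}]\label{iB}
Assume that $\overline\rho_x$ is irreducible. Then $x$ lies in the hull of the eigensystems unramified at $p$ if and only if $\pi_v$ has depth zero for all $v\mid p$.
\end{ithm}

If $\pi_v$ is supercuspidal of depth zero, the action of inertia decomposes $D_\dR(\rho_x|_{G_v})$ into $n$ lines. We say that \emph{the Hodge line is generic} if the last step of the Hodge filtration has a non-zero component along each of them.

\begin{ithm}[cf. Theorem \ref{limit}]\label{iC}
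Assume that $\overline\rho_x$ and $\rho_x|_{G_{F(\mu_{p^\infty})}}$ are irreducible, and that for every $v\mid p$ the representation $\pi_v$ is supercuspidal of depth zero and the Hodge line is generic. Then there are eigensystems $y_1,y_2,\dots$ of the same tame level, unramified at $p$, such that $\tr\rho_{y_i}$ converges uniformly to $\tr\rho_x$.
\end{ithm}

These results stop short of a complete answer. For a general group we do not prove that the hull equals the closure. Theorem \ref{iC} excludes Hodge lines lying on one of $n$ hyperplanes, and in particular locally induced representations.

Here is the idea of the proofs. The Lefschetz number of a Hecke operator depends on the coefficient system only through finitely many values of its character. The $p$-adic continuity of such traces in the weight is familiar, see for instance \cite{Urb,BdV}. We observe that the characteristic function of the topologically unipotent elements of a parahoric subgroup is a limit of combinations of algebraic characters with \emph{bounded} coefficients. By Alvis--Curtis duality this function detects every cuspidal representation of the reductive quotient. This gives Theorem \ref{iA}(i), and (ii) is a simpler variant.

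On the Galois side, the $p$-adic differential equation that Berger \cite{Ber} attaches to a semistable representation has maximal radius of convergence. The theorem of Dwork and Robba \cite{DR} expresses this by inequalities between analytic functions, uniformly in the Hodge--Tate weights, and inequalities pass to the hull. (The same theorem is used to prove semicontinuity of radii in \cite{BDV}.) Theorem \ref{iB} follows. Near a supercuspidal point we then construct functions that approximate the exponents of the equation, and show that they are almost $\Z_p$-valued on the hull. A residue computation and the vanishing of the adjoint Selmer group \cite{NT,Tho} show that they are local coordinates. So $x$ has arbitrarily small open and closed neighborhoods in the hull, and by Shilov's idempotent theorem each of them contains an unramified eigensystem.

Section \ref{sechull} contains the topological lemmas. Sections \ref{seclef} and \ref{secdepth} prove Theorem \ref{iA}. Sections \ref{secdiff} and \ref{secexp} are local and Galois-theoretic. Section \ref{secunit} proves Theorems \ref{iB} and \ref{iC}.

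\subsection*{Notations and conventions}
We normalize $|p|=p^{-1}$. The letter $E$ denotes a finite extension of $\Q_p$ inside $\Qp$, with ring of integers $\cO$; it is always taken large enough. We write $\chi_W$ for the character of a representation $W$, and $E[\epsilon]$ for the dual numbers. The cyclotomic character has Sen weight $1$. The letter $C$ denotes positive constants that may change from line to line.

\section{Hulls and limits}\label{sechull}

Let $\cH$ be a commutative ring and $\Sigma$ a set of homomorphisms $\cH\to\Zp$. For $h\in\cH\otimes\Qp$, put $\|h\|_\Sigma=\sup_{y\in\Sigma}|y(h)|$, which is finite.

\begin{lemma}\label{bounded}
Let $\ell=\sum_z c_z z$ be a finite linear combination of distinct homomorphisms $\cH\to\Zp$. Assume that $|\ell(h)|\le C\|h\|_\Sigma$ for all $h\in\cH\otimes\Qp$. If $c_x\neq0$, then $x$ lies in the hull of $\Sigma$.
\end{lemma}

\begin{proof}
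Choose $e\in\cH\otimes\Qp$ with $x(e)=1$ and $z(e)=0$ for the other $z$ in the sum. For $j\ge1$,
\[ |c_x|\,|x(h)|^j=|\ell(eh^j)|\le C\|e\|_\Sigma\|h\|_\Sigma^j. \]
Take $j$-th roots and let $j\to\infty$.
\end{proof}

\begin{lemma}\label{compact}
Assume that the image of $\Sigma$ in $\Hom(\cH,\Zp/p^m)$ is finite for every $m$. Then every $x$ in the hull of $\Sigma$ is a limit, uniformly on $\cH$, of elements of $\Sigma$.
\end{lemma}

\begin{proof}
The closure $\overline\Sigma$ of $\Sigma$ in $\Hom(\cH,\cO_{\C_p})$, for the uniform metric, is compact. The algebra $\cH\otimes\Qp$ separates the points of $\overline\Sigma\cup\{x\}$, so it is dense in the continuous $\C_p$-valued functions on this set \cite{Kap}. If $x\notin\overline\Sigma$, the characteristic function of $\{x\}$ is continuous, and a good approximation $h$ to it has $|x(h)|>\|h\|_\Sigma$.
\end{proof}

\begin{rem}
Some hypothesis is needed here. If $\cH=\Z[T]$ and $\Sigma$ is given by the roots of unity of order prime to $p$, then $T\mapsto0$ lies in the hull but not in the closure.
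\end{rem}

Now let $A$ be an $E$-affinoid algebra with Berkovich spectrum $\cM(A)$, and let $\Sigma$ be a set of $E$-algebra homomorphisms $A\to\Qp$. Define $\|\cdot\|_\Sigma$ as before, and put
\[ \hS=\{z\in\cM(A)\ :\ |a(z)|\le\|a\|_\Sigma\text{ for all }a\in A\}. \]
For an $E$-point $x$ with maximal ideal $\fm$, we fix generators of $\fm$ and write $d_x(z)$ for the maximum of their absolute values at $z$.

\begin{lemma}\label{shilov}
Let $x\in\hS$ be an $E$-point, and let $b_1,\dots,b_s\in\fm$ span $\fm/\fm^2$. Assume that
\[ \dist(b_i(z),\Z_p)\le C\,d_x(z)^2 \]
for all $i$ and all $z\in\hS$ near $x$. Then there are $y_k\in\Sigma$ with $d_x(y_k)\to0$.
\end{lemma}

\begin{proof}
Put $\beta(z)=\max_i|b_i(z)|$. By Nakayama's lemma, $d_x\le C\beta$ on a compact neighborhood $U$ of $x$. After shrinking $U$, we get $\dist(b_i(z),\Z_p)<\beta(z)$ for all $i$ and all $z\in U\cap\hS$ other than $x$. Applying this to an index with $|b_i(z)|=\beta(z)$ shows that $\beta(z)\in p^\Z$.

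The compact sets $U_k=\{z\in U\cap\hS:\beta(z)\le p^{-k}\}$ decrease to $\{x\}$, so for large $k$ they lie in the interior of $U$. They are also defined by $\beta<p^{1-k}$, hence are open and closed in $\hS$. Now $\hS$ is the spectrum of the separated completion $B$ of $A$ for $\|\cdot\|_\Sigma$. By Shilov's idempotent theorem \cite[\S7.4]{Bk}, the characteristic function of $U_k$ is given by an idempotent of $B$. This idempotent has non-zero norm, so it does not vanish at some $y_k\in\Sigma$. Then $y_k\in U_k$.
\end{proof}

\section{Lefschetz numbers of Hecke operators}\label{seclef}

Let $G$ be a connected reductive group over $\Q$. Let $X_G$ be the quotient of $G(\R)$ by a maximal compact subgroup and by the connected group of real points of the $\Q$-split center. Fix a neat compact open subgroup $K^p\subset G(\A_f^p)$, hyperspecial outside a finite set $S\ni p$. Let $\cH$ be the spherical Hecke algebra over $\Z$ away from $S$. For a compact open subgroup $J\subset G(\Q_p)$, put
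\[ Y_J=G(\Q)\backslash X_G\times G(\A_f)/K^pJ. \]
A continuous finite-dimensional $\Qp$-representation $W$ of $J$ defines a local system on $Y_J$. The algebra $\cH$ acts on $H^*(Y_J,W)$, with eigenvalues in $\Zp$ because $W$ has a stable lattice. The Lefschetz number
\[ L(h,W)=\sum_i(-1)^i\tr\big(h\mid H^i(Y_J,W)\big) \]
is, as a function of $h$, a $\Z$-linear combination of the eigensystems occurring in $H^*(Y_J,W)$.

\begin{lemma}\label{lef}
For every $h\in\cH$ there are $g_1,\dots,g_s\in J$ and $n_1,\dots,n_s\in\Z$ such that $L(h,W)=\sum_jn_j\chi_W(g_j)$ for all $W$.
\end{lemma}

\begin{proof}
Give $G(\A_f)$ the discrete topology and put $\widetilde Y=G(\Q)\backslash X_G\times G(\A_f)/K^p$. By neatness, $\widetilde Y\to Y_J$ is a Galois covering with discrete group $J$. The operator $h$ acts $J$-equivariantly on the singular chains of $\widetilde Y$. By Borel--Serre, $Y_J$ has the homotopy type of a finite complex. So these chains are homotopy equivalent to a bounded complex $P_\bullet$ of finite free $\Z[J]$-modules, to which we transport $h$. The complex $\Hom_J(P_\bullet,W)$ computes $H^*(Y_J,W)$, and $h$ acts on it through matrices over $\Z[J]$ that do not depend on $W$. The Hopf trace formula gives the result.
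\end{proof}

For a dominant weight $\lambda$ of $G_{\Qp}$, let $V_\lambda$ be the irreducible algebraic representation of highest weight $\lambda$, and $\chi_\lambda$ its character. The space $\Pi^i_\lambda=\varinjlim_JH^i(Y_J,V_\lambda)$ is an admissible representation of $G(\Q_p)$. For a smooth finite-dimensional representation $\tau$ of $J$ we have
\begin{equation}\label{types}
H^i(Y_J,V_\lambda\otimes\tau)=(\Pi^i_\lambda\otimes\tau)^J.
\end{equation}
Let $\Pi^i_x$ be the generalized eigenspace of an eigensystem $x$ in $\Pi_\lambda^i$, and put $\Pi_x=\bigoplus_i\Pi_x^i$.

\begin{defin}
We say that $x$ has \emph{weight $\lambda$} if $\Pi_x\ne0$, and \emph{level $J$} if $\Pi_x^J\neq0$. It has \emph{pure parity} if all $i$ with $\Pi^i_x\ne0$ have the same parity. It has \emph{depth zero} if $\Pi_x$ has a non-zero vector fixed by the pro-unipotent radical of some parahoric subgroup.
\end{defin}

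\begin{prop}\label{criterion}
Let $x$ have weight $\lambda$ and pure parity. Let $J^+$ be an open normal subgroup of $J$, and $f$ a class function on $J/J^+$ with
\begin{equation}\label{detect}
\sum_{g\in J/J^+}f(g)\tr\big(g\mid\Pi_x^{J^+}\big)\ne0.
\end{equation}
Let $\cW$ be a set of dominant weights. Assume that $f\chi_\lambda$ is a pointwise limit on $J$ of $\Z_p$-linear combinations of the $\chi_\mu$, $\mu\in\cW$. Then $x$ lies in the hull of the set $\Sigma$ of eigensystems of level $J$ and weight in $\cW$.
\end{prop}

\begin{proof}
Write $f=\sum_\tau a_\tau\chi_\tau$, with $\tau$ running over the irreducible representations of $J/J^+$, and put $\ell(h)=\sum_\tau a_\tau L(h,V_\lambda\otimes\tau)$. This is a finite linear combination of eigensystems. By \eqref{types} and pure parity, the coefficient of $x$ is $\pm[J:J^+]^{-1}$ times the sum \eqref{detect}.

By Lemma \ref{lef}, for each $h\in\cH\otimes\Qp$ the number $\ell(h)$ is a limit of $\Z_p$-linear combinations of the $L(h,V_\mu)$, $\mu\in\cW$. Each of these has absolute value at most $\|h\|_\Sigma$. So $|\ell(h)|\le\|h\|_\Sigma$, and Lemma \ref{bounded} applies.
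\end{proof}

\section{Eigenforms of depth zero}\label{secdepth}

\subsection{Arbitrary reductive groups}
Let $W_G$ be the absolute Weyl group, and write $w\cdot\lambda$ for the dot action. For $m_0\ge1$, let $\cW(\lambda,m_0)$ be the set of weights that are congruent modulo $p^{m_0}$ to some $w\cdot\lambda$ and pair to at least $m_0$ with every simple coroot. If $\mu$ is regular dominant and $N$ is large, the Weyl character formula gives
\begin{equation}\label{brauer}
\chi_\lambda\cdot\sum_{w\in W_G}e^{Nw\mu}=\sum_{w\in W_G}\operatorname{sgn}(w)\,\chi_{w\cdot\lambda+N\mu}.
\end{equation}
If moreover $p^{m_0}\mid N$, the weights on the right lie in $\cW(\lambda,m_0)$ for $N$ large.

\begin{lemma}\label{unip}
Let $J^+$ be an open normal pro-$p$ subgroup of $J$, and $f_J$ the characteristic function of the elements of $p$-power order in $J/J^+$. There is an integer $c\neq0$ such that, for every $m_0$, the function $cf_J\chi_\lambda$ is a pointwise limit on $J$ of $\Z$-linear combinations of the $\chi_\mu$, $\mu\in\cW(\lambda,m_0)$.
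\end{lemma}

\begin{proof}
Let $M$ be the prime-to-$p$ part of $[J:J^+]$. Every $g\in J$ is a commuting product $su$ with $s^M=1$ and $u^{p^m}\to1$. We have $f_J(g)=1$ exactly when $s=1$.

Take a faithful algebraic representation $V$ of $G$, of dimension $d$. Put $\phi_0=\prod_a(\chi_V-a)$, where $a$ runs over the numbers other than $d$ that are sums of $d$ roots of unity of order dividing $M$. This set of algebraic integers is Galois stable, so $\phi_0$ is a virtual algebraic character. It is non-zero at $1$ and vanishes at each $s\ne1$ with $s^M=1$. The same holds for $\phi=\phi_0\sum_we^{w\mu_0}$. We choose $\mu_0$ so far from the walls that all weights of $\phi$ are regular.

Since $g^{p^m}=s^{p^m}u^{p^m}$, and $s^{p^m}$ runs through finitely many elements with the same order as $s$, we get $\phi(g^{p^m})\to\phi(1)f_J(g)$. Now $\phi$ is a $\Z$-linear combination of sums $\sum_we^{w\mu}$ with $\mu$ regular dominant. Applying \eqref{brauer} with $N=p^m$ to each of them expresses $g\mapsto\chi_\lambda(g)\phi(g^{p^m})$ in the required form for large $m$.
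\end{proof}

Let $\mathsf G$ be the group of points of a connected reductive group over $\F_p$, and let $\mathsf D$ be Alvis--Curtis duality on its class functions. We recall three facts \cite[Chapters 8 and 9]{DM}. First, $\mathsf D$ is an isometric involution. Second, it sends the regular character to $|\mathsf G|_{p'}$ times the characteristic function of the unipotent elements. Hence
\begin{equation}\label{dual}
\sum_{u\text{ unipotent}}\chi(u)=|\mathsf G|_p\,(\mathsf D\chi)(1)
\end{equation}
for every character $\chi$. Third, if $\chi$ is irreducible and its cuspidal support lies on a Levi subgroup of semisimple $\F_p$-rank $l$, then $(-1)^l\mathsf D\chi$ is an irreducible character.

\begin{prop}\label{parahoric}
Let $x$ have weight $\lambda$ and pure parity. Let $J$ be a parahoric subgroup with pro-unipotent radical $J^+$. Assume that $\Pi_x^{J^+}\ne0$, and that the cuspidal supports of its irreducible $J/J^+$-constituents all lie on Levi subgroups of the same semisimple rank. Then, for every $m_0$, $x$ lies in the hull of the eigensystems of level $J$ and weight in $\cW(\lambda,m_0)$.
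\end{prop}

\begin{proof}
The function $f_J$ is the characteristic function of the unipotent elements of $J/J^+$. By \eqref{dual}, the contributions of the constituents to the sum \eqref{detect} for $f_J$ are non-zero integers of the same sign. Apply Proposition \ref{criterion} to $cf_J$, using Lemma \ref{unip}.
\end{proof}

\begin{thm}\label{main}
Let $x$ have weight $\lambda$ and pure parity, and let $m_0\ge1$.
\begin{enumerate}
\item If $x$ has depth zero, it lies in the hull of the eigensystems of Iwahori level and weight in $\cW(\lambda,m_0)$.
\item If $x$ has level $J$, for any compact open subgroup $J$, it lies in the hull of the eigensystems of level $J$ and weight in $\cW(\lambda,m_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose a parahoric subgroup $J$ that is minimal with $\Pi_x^{J^+}\neq0$. The preimage in $J$ of a proper parabolic subgroup of $J/J^+$ is a smaller parahoric subgroup, whose pro-unipotent radical is the preimage of the unipotent radical. By minimality, all constituents of $\Pi_x^{J^+}$ are cuspidal. So Proposition \ref{parahoric} applies. Eigensystems of level $J$ have Iwahori level, because $J$ contains an Iwahori subgroup.

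(ii) Since $g^{m!}\to1$ for $g\in J$, the left side of \eqref{brauer} with $N=m!$ tends pointwise to $|W_G|\chi_\lambda$. Apply Proposition \ref{criterion} with $J^+=J$ and $f=|W_G|$.
\end{proof}

Lemma \ref{compact} now gives the following.

\begin{cor}\label{finite}
Assume that the eigensystems of level $J$ and arbitrary weight are finite in number modulo every power of $p$. Let $x$ have pure parity. Suppose that $x$ has level $J$, or that $J$ is an Iwahori subgroup and $x$ has depth zero. Then $x$ is a uniform limit of eigensystems of level $J$ whose weights tend to infinity away from the walls.
\end{cor}

\subsection{Moving a single weight}
For supercuspidal representations of $\GL_n$ it is enough to vary the first entry of the weight. This will be essential in Section \ref{secexp}. Put $\mu_1=(1,0,\dots,0)$.

\begin{lemma}\label{oneentry}
Let $p$ be odd, $n\geq 2$, and let $\sigma$ be an irreducible cuspidal representation of $\GL_n(\F_p)$. There is a class function $f$ on $\GL_n(\F_p)$ with $\sum_gf(g)\chi_\sigma(g)\ne0$ and the following property. For every dominant $\lambda$ and every $m_0$, the function $f\chi_\lambda$ is a pointwise limit on $\GL_n(\Z_p)$ of $\Z_p$-linear combinations of the $\chi_{\lambda+m\mu_1}$, $m\ge m_0$.
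\end{lemma}

\begin{proof}
By Green's formula, there is a character $\theta$ of $\F_{p^n}^\times$ with $n$ distinct Frobenius conjugates such that $\chi_\sigma(\alpha)=\pm\sum_{i<n}\theta(\alpha^{p^i})$ for every $\alpha$ of degree $n$ over $\F_p$. View this sum as a complex function on $\F_{p^n}^\times$. It is bounded by $n$ and has mean square $n$, so it is non-zero on at least $(p^n-1)/n$ elements. At most $\frac32(p^{n/2}-1)$ elements have degree less than $n$, and this number is smaller, since $\frac32n<p^{n/2}+1$. So $\chi_\sigma(\alpha)\neq0$ for some $\alpha$ of degree $n$. Let $f$ be the characteristic function of the conjugacy class of $\alpha$, and $Q\in\Z_p[Y]$ a monic lift of its minimal polynomial.

Fix $g\in\GL_n(\Z_p)$, with characteristic polynomial $P_g$. Define a linear form $\ell_g$ on $\Z_p[Y]$ by $\ell_g(Y^m)=\chi_{\lambda+m\mu_1}(g)$. If $g$ has distinct eigenvalues, the Weyl character formula shows that this sequence is a linear combination of their $m$-th powers. Thus $\ell_g$ factors through $\Z_p[Y]/(P_g)$, and by continuity this holds for all $g$.

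In the finite $\Z_p$-algebra $\Z_p[Y]/(P_g)$ the element $Y$ is a unit. The element $Q(Y)$ is topologically nilpotent if $f(g)=1$, and a unit otherwise. Hence $Y^{m!}(1-Q(Y)^{m!})\to f(g)$. Applying $\ell_g$ gives the required approximation of $f(g)\ell_g(1)=f(g)\chi_\lambda(g)$.
\end{proof}

\section{The hull of a set of semistable representations}\label{secdiff}

From now on $p$ is odd.

\subsection{Solvable differential modules}
Let $\Omega$ be a complete extension of $\Q_p$, and $\Omega_r$ the completion of $\Omega(X)$ for the Gauss norm of radius $r$. Put $\partial=d/dX$ and $\vartheta=X\partial$, so that $X^s\partial^s/s!=\binom\vartheta s$. Let $M$ be a differential module of dimension $n$ over $\Omega_r$, equipped with any $\Omega_r$-vector space norm. We call $M$ \emph{solvable} if its generic radius of convergence is $r$. It is equivalent to ask that $\limsup_s|\binom\vartheta su|^{1/s}\le1$ for all $u$ in a spanning set.

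Suppose that $M$ is solvable and $u\in M$. The theorem of Dwork and Robba (\cite{DR}, \cite[Theorem IV.3.1]{DGS}), applied to the differential submodule generated by $u$, says that $\partial^su/s!=\sum_{i<n}g_{s,i}\partial^iu$ with $|g_{s,i}|\le C(s+1)^{n-1}r^{i-s}$. Therefore
\begin{equation}\label{DR}
\Big|\binom\vartheta su\Big|\le C(s+1)^{n-1}\max_{i<n}|\vartheta^iu|\qquad(s\ge0),
\end{equation}
where $C$ depends only on $n$ and $p$.

The exponents of a solvable equation lie in $\Z_p$. The next lemma is a version of this for approximate eigenvalues.

\begin{lemma}\label{resolvent}
Let $M$ be solvable, $u\in M$, and $c\in\Omega$ with $|c|\le1$. Put $w=(\vartheta-c)u$. Then
\[ \dist(c,\Z_p)^n\,|u|\le C\max_{i<n}|\vartheta^iw|, \]
with $C$ depending only on $n$ and $p$.
\end{lemma}

\begin{proof}
We may assume that $\delta=\dist(c,\Z_p)>0$. Put $a_s^{-1}=(s-c)\binom cs$. Induction on $N$ gives the polynomial identity
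\begin{equation}\label{newton}
1=(Y-c)\sum_{s<N}a_s\binom Ys+(N-c)\,a_N\binom YN.
\end{equation}
In particular the $a_s$ are the Mahler coefficients of $1/(Y-c)$. Let $m$ be minimal with $p^{-m}<\delta$. The function $1/(Y-c)$ is analytic and bounded by $\delta^{-1}$ on the discs of radius $p^{-m}$ centered in $\Z_p$. By Amice's theorem \cite{Ami}, $|a_s|\le\delta^{-1}|\lfloor s/p^m\rfloor!|$. Hence $(s+1)^{n-1}|a_s|$ tends to $0$, and it is at most $C\delta^{-1}p^{m(n-1)}\le C\delta^{-n}$.

Substitute $\vartheta$ for $Y$ in \eqref{newton} and apply the result to $u$. By \eqref{DR} the last term tends to $0$, so $u=\sum_sa_s\binom\vartheta sw$. Now apply \eqref{DR} to $w$.
\end{proof}

\subsection{Families of $(\varphi,\Gamma)$-modules}
Write $\Gamma=\Gal(\Q_p(\mu_{p^\infty})/\Q_p)=\Delta\times\Gamma_1$, with $\Delta=\mu_{p-1}$ and $\Gamma_1=1+p\Z_p$. Let $\cR$ be the Robba ring in the usual variable $T$, and $t=\log(1+T)$. We use the coordinate
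\[ X=\frac1{p-1}\sum_{a\in\mu_{p-1}}a^{-1}\big((1+T)^a-1\big)\in T+T^2\Z_p[[T]]. \]
The group $\Delta$ acts on $X$ by a character, so it commutes with $\vartheta$.

Let $A$ be an $E$-affinoid algebra, and $V$ a free $A$-module of rank $n$ with a continuous $A$-linear action of $G_{\Q_p}$. Its $(\varphi,\Gamma)$-module $D$ is a vector bundle on a relative annulus $r_0\le|X|<1$, and its formation commutes with base change (\cite{BC}, \cite[Theorem 2.2.17]{KPX}). We are free to move $r_0$ closer to $1$. The Lie algebra of $\Gamma$ acts through an operator $\nabla$ lying over $t\,d/dt$. This makes $D[1/t]$ a module with connection.

Call $r\in(r_0,1)\cap p^\Q$ \emph{good} if $t$ has no zero on the circle $|X|=r$. For such $r$, let $D_r$ be the restriction of $D$ to that circle; the operators $\partial$ and $\vartheta$ act on it. For $z\in\cM(A)$, with completed residue field $\Omega$, let $D_{z,r}$ be the resulting differential module over $\Omega_r$. We embed $D_r$ as a direct summand of a finite free module, and give $D_{z,r}$ the maximum of the Gauss norms of the coordinates.

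Let $\Sigma$ be a set of points of $A$ as in Section \ref{sechull}. For $u\in D_r$, a bound on $|u(z)|$ amounts to bounds on Laurent coefficients, which are elements of $A$. Hence
\begin{equation}\label{pass}
|u(z)|\le\sup_{y\in\Sigma}|u(y)|\qquad(u\in D_r,\ z\in\hS).
\end{equation}

\begin{prop}\label{solvable}
Assume that $V_y$ is semistable for every $y\in\Sigma$. Let $z\in\hS$ and let $r$ be good. Then $D_{z,r}$ is solvable, and every $\gamma\in\Gamma_1$ acts on it by Taylor's formula
\begin{equation}\label{taylor}
\gamma(u)=\sum_{s\ge0}(\gamma X-X)^s\,\frac{\partial^su}{s!}.
\end{equation}
\end{prop}

\begin{proof}
First let $y\in\Sigma$, and put $\cN=(D_\st(V_y)\otimes\cR[\log X])^{N=0}$. By \cite[Th\'eor\`eme 3.6, Proposition 3.7]{Ber}, we have $D_y[1/t]\cong\cN[1/t]$.

This isomorphism is defined on all of $r_0\le|X|<1$, independently of $y$. Indeed, $\cN$ is defined there, and the isomorphism and its inverse come from $\varphi$-equivariant maps $t^k\cN\to D_y$ and $t^kD_y\to\cN$. Such a map is a $\varphi$-invariant section $g$ of a $\varphi$-module, so $g=\psi(\varphi g)=\psi(g)$, where $\psi$ is the usual left inverse of $\varphi$. Since $\psi$ replaces the inner radius by its $p$-th power, $g$ extends to the whole annulus.

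The connection on $\cN$ is unipotent, so $D_{y,r}$ is solvable. For $\gamma\in\Gamma_1$ we have $|\gamma X-X|<r$ on the circle. Thus \eqref{taylor} holds for functions and for $\log X$, and hence on $D_{y,r}$.

Now fix $u\in D_r$. The norms of $u,\vartheta u,\dots,\vartheta^{n-1}u$ are bounded on $\cM(A)$. By \eqref{DR}, there is a constant $C_u$ with $|\binom\vartheta su(y)|\le C_u(s+1)^{n-1}$ for all $s$ and all $y\in\Sigma$. It follows that the series \eqref{taylor} converges to $\gamma(u)$ uniformly on $\Sigma$. By \eqref{pass}, both the bound and the convergence hold at $z$. The elements $u(z)$ span $D_{z,r}$, and the Leibniz rule completes the proof.
\end{proof}

\begin{thm}\label{tame}
Assume that $V_y$ is semistable for every $y\in\Sigma$. Let $x\in\hS$ be an $E$-point such that $V_x$ is de Rham. Then $V_x$ becomes semistable over a tamely ramified extension of $\Q_p$.
\end{thm}

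\begin{proof}
Let $\cN\subset D_x[1/t]$ be Berger's differential module with Frobenius structure attached to $V_x$. Its monodromy representation is the action on $D_\pst(V_x)$ of the inertia group of $\Q_p(\mu_{p^\infty})$, viewed as that of the field of norms $\F_p((X))$ \cite[\S5]{Ber}. By the theorem of Matsuda and Tsuzuki \cite[Theorem 19.4.1]{Ked}, the generic radius of convergence of $\cN$ at $r$ near $1$ is $r^{1+b}$, where $b$ is the highest ramification break of this representation. Proposition \ref{solvable} gives $b=0$, so the representation is tame. Thus there is a tame Galois extension $L\supset\Q_p(\mu_p)$ of $\Q_p$ such that $V_x$ is semistable over $L'=L(\mu_{p^k})$ for some $k$.

The group $\Gamma_L=\Gal(L(\mu_{p^\infty})/L)$ is isomorphic to $\Gamma_1$. The Robba ring $\cR_L$ is obtained from $\cR$ by an unramified extension of constants and by adjoining $Z$, where $Z^e$ is $X$ times a root of unity and $p\nmid e$. As $\Gamma_L$ is pro-$p$, we have $\gamma Z=Z(\gamma X/X)^{1/e}$, the root being given by the binomial series. So \eqref{taylor} holds for $Z$, as it does for $\log X$ and on $D_{x,r}$. By the Leibniz rule it holds on the tensor product.

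Consequently $\Gamma_L$ fixes every horizontal element of $D_x\otimes\cR_L[\log X,1/t]$, as one checks on a good circle close to $1$. By \cite[Th\'eor\`eme 3.6]{Ber}, the invariants of this module under $\Gamma_{L'}$ and $\Gamma_L$ are $D_\st(V_x|_{G_{L'}})$ and $D_\st(V_x|_{G_L})$. The former are horizontal, so the two spaces agree, and $V_x$ is semistable over $L$.
\end{proof}

\section{Exponents near a supercuspidal point}\label{secexp}

Keep $A$, $V$, $D$ and $\Sigma$ as above. Let $x\in\hS$ be an $E$-point with maximal ideal $\fm$. Throughout this section we assume:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} no non-zero element of $A$ vanishes on $\Sigma$;
\item\label{H2} for $y\in\Sigma\cup\{x\}$, the representation $V_y$ is de Rham, and its Hodge filtration jumps at $k_1(y)>k_2>\dots>k_n$, where $k_2,\dots,k_n$ do not depend on $y$.
\end{enumerate}
Put $k_1=k_1(x)$. The \emph{Hodge line} is $\mathrm{Fil}^{k_1}D_\dR(V_x)$.

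\subsection{First-order deformations}
A tangent vector $\xi\colon A\to E[\epsilon]$ at $x$ gives a deformation $V_\xi$ of $V_x$. Let $m$ be large and $K_m=\Q_p(\mu_{p^m})$. Completing $D$ at $T=\zeta_{p^m}-1$ gives a projective module $D^+_\dif(V)$ over $(A\otimes K_m)[[t]]$. If $d_1,\dots,d_n$ is a basis of $D_\dR(V_x)$ adapted to the filtration, with $d_j\in\mathrm{Fil}^{k_j}$, then
\begin{equation}\label{lattice}
D_\dif^+(V_x)=\bigoplus_j(E\otimes K_m)[[t]]\,t^{-k_j}d_j.
\end{equation}
The cokernel of $t\,d/dt$ on $K_m((t))$ is given by the constant term. Hence $D_\dif^+(V_\xi)[1/t]$ is isomorphic to $K_m((t))\otimes D_\dR(V_x)[\epsilon]$, by a map that is the identity modulo $\epsilon$, with
\[ \nabla=t\frac d{dt}+\epsilon\,\nu_\xi \]
for a unique $\nu_\xi\in K_m\otimes\End D_\dR(V_x)$. By uniqueness $\nu_\xi$ is fixed by $\Gamma$, so it lies in $\End D_\dR(V_x)$. By Fontaine's criterion \cite{Fon}, a representation is de Rham exactly when this connection is trivial. So $V_\xi$ is de Rham if and only if $\nu_\xi=0$.

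The following argument is in the spirit of Kisin's interpolation of de Rham periods \cite{Kis}.

\begin{lemma}\label{rankone}
The image of $\nu_\xi$ is contained in the Hodge line. If $k_1(y)=k_1$ for all $y\in\Sigma$, then $\nu_\xi=0$.
\end{lemma}

\begin{proof}
Fix $N>k_1-k_n$ and put $M=D_\dif^+(V)/t^N$. This is a finite projective $A$-module on which $\nabla$ acts linearly. For $y\in\Sigma$, the action on $M_y$ is semisimple: this may be checked after enlarging $m$, and then follows from the analogue of \eqref{lattice} for $V_y$.

By \ref{H1} and \ref{H2}, the Sen polynomial of $V$ is $(Y-\alpha)\prod_{j\ge2}(Y+k_j)$ for some $\alpha\in A$ with $\alpha(x)=-k_1$. So the eigenvalues of $\nabla$ on $M$ are $\alpha+i$ and $i-k_j$, for $0\le i<N$ and $j\ge2$. At $x$, the eigenvalue $\alpha$ is smaller than all the others. We invert its differences with them, which does not affect \ref{H1}.

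The $\alpha$-eigenspace $M^\alpha$ then maps isomorphically onto a rank one direct summand of $M/tM$. The submodule $M_1=\bigoplus_{i<N}t^iM^\alpha$ is stable under $\nabla$. The quotient $M/M_1$ is projective, and the eigenvalues of $\nabla$ on it are the integers $i-k_j$. Let $Q$ be the squarefree polynomial with these roots. Then $Q(\nabla)$ vanishes on $M/M_1$ at every point of $\Sigma$, hence identically.

Thus $\nabla$ is semisimple on $(M/M_1)_\xi$, and the nilpotent part of $\nabla$ maps $M_\xi$ into $M_{1,\xi}$. This nilpotent part is induced by $\epsilon\nu_\xi$. Therefore $\nu_\xi$ maps the lattice \eqref{lattice} into
\[ (E\otimes K_m)[[t]]\,t^{-k_1}d_1+t^ND_\dif^+(V_x). \]
Write $\nu_\xi(d_j)=\sum_i\nu_{ij}d_i$. For $i\ge2$ we find that $t^N$ divides $\nu_{ij}t^{k_i-k_j}$, so $\nu_{ij}=0$. This is the first assertion. If $k_1(y)$ is constant, the same argument works with $M_1=0$.
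\end{proof}

\subsection{Approximate exponents}
We add two hypotheses:
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{H3} $V_y$ is semistable for every $y\in\Sigma$;
\item\label{H4} the Weil--Deligne representation of $V_x$ is irreducible and tamely ramified.
\end{enumerate}
By \ref{H4}, $V_x$ is crystalline over a tame Galois extension $L\supset\Q_p(\mu_p)$, and inertia acts on $D_\pst(V_x)$ through $n$ distinct characters. Hence the algebra
\[ D_\cris(\End V_x)=\End(D_x[1/t])^\Gamma \]
is isomorphic to $E^n$. Let $e_1,\dots,e_n$ be its primitive idempotents. They are horizontal, and $\varphi$ permutes them. Through the inclusion $D_\cris\subset D_\dR$ they decompose $D_\dR(V_x)$ into $n$ lines.

\begin{defin}\label{generic}
The Hodge line is \emph{generic} if none of the $e_i$ kills it.
\end{defin}

\begin{lemma}\label{formal}
Let $r$ be good and close to $1$, and let $N\ge2$. For each $i$ there are $u_i\in D_r$ and $c_i\in A$ such that $u_i(x)$ generates $e_iD_x$ on the circle, $c_i(x)\in\Z_p$, and $(\vartheta-c_i)u_i\in\fm^ND_r$.
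\end{lemma}

\begin{proof}
Berger's module $\cN\subset D_x[1/t]$ is trivialized by the Kummer extension $\cR_L$. So each $e_i\cN$ has a generator $v_i$ with $\vartheta v_i=a_iv_i$ and $a_i\in\Q\cap\Z_p$. Given $a_i$, the generator $v_i$ is unique up to a scalar, so $\Delta$ acts on it by a character $\eta_i$.

The elements $X^kv_j$ are simultaneous eigenvectors for $\vartheta$ and $\Delta$. We claim that only $v_i$ has the eigenvalues $(a_i,\eta_i)$. If $X^kv_j$ has them, the endomorphism sending $v_i$ to $X^kv_j$ and the other generators to $0$ is horizontal and commutes with $\Delta$. Horizontal endomorphisms lie in $D_\cris(\End V_x|_{G_L})$, so they also commute with $\Gamma_L\cong\Gamma_1$. Our endomorphism is therefore a combination of $e_1,\dots,e_n$. This forces $j=i$ and $k=0$.

Let $I$ be an open annulus around $|X|=r$ on which $t$ has no zero, and let $D_{x,I}^{\eta_i}$ be the $\eta_i$-part of the sections of $D_x$ on $I$. The inverses of the non-zero numbers $k+a_j-a_i$ have $p$-adic absolute value $O(1+|k|_\infty)$, so dividing by them preserves convergence on $I$. The claim therefore gives
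\[ D_{x,I}^{\eta_i}=(\vartheta-a_i)D_{x,I}^{\eta_i}\oplus Ev_i. \]
We now solve $(\vartheta-c_i)u_i=0$ in the $\eta_i$-part over $I$, modulo successive powers of $\fm$, starting from $(u_i,c_i)=(v_i,a_i)$. Given a solution modulo $\fm^k$, the error of a lift lies in $\fm^k/\fm^{k+1}\otimes D_{x,I}^{\eta_i}$. We remove its first component by changing $u_i$, and its second by changing $c_i$. Finally we restrict a solution modulo $\fm^N$ to the circle and lift it arbitrarily.
\end{proof}

\begin{thm}\label{local}
Assume \ref{H1}--\ref{H4}, and that the Hodge line is generic. There are $b_1,\dots,b_n\in\fm$ with the following properties.
\begin{enumerate}
\item $\dist(b_i(z),\Z_p)\le C\,d_x(z)^2$ for all $z\in\hS$ near $x$.
\item If a tangent vector $\xi$ at $x$ kills every $b_i$, then $V_\xi$ is de Rham.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{formal} with $N=2n$, and put $b_i=c_i-c_i(x)$.

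(i) Put $w_i=(\vartheta-c_i)u_i$. As $\vartheta$ is $A$-linear, $\vartheta^jw_i\in\fm^{2n}D_r$. So $|\vartheta^jw_i(z)|\le Cd_x(z)^{2n}$ for $j<n$. For $z$ near $x$, the norm $|u_i(z)|$ is bounded below and $|c_i(z)|\le1$. If $z\in\hS$, then $D_{z,r}$ is solvable by Proposition \ref{solvable}. Lemma \ref{resolvent} gives $\dist(c_i(z),\Z_p)^n\le Cd_x(z)^{2n}$. Since $c_i(x)\in\Z_p$, this proves (i).

(ii) Identify $D_\xi$ with $D_x[\epsilon]$ as a module. Its connection is that of $D_x$ plus $\epsilon\omega$, where $\omega$ is a differential form with values in $\End D_x[1/t]$. Put $\omega_i=\tr(e_i\omega)$. This is a scalar form with poles only at zeros of $t$. We write $\res_r$ for the residue on the circle of radius $r$.

Take the coefficient of $\epsilon$ in the equation $(\vartheta-c_i)u_i=0$ over $E[\epsilon]$, and then the coefficient of $X^0u_i(x)$. The image of $\vartheta-c_i(x)$ does not contribute, and we obtain
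\[ \epsilon\,\res_r\omega_i=\xi(b_i)=0\qquad\text{for all }i. \]

The Frobenius of $D_\xi$ commutes with the connection. This says that $\varphi(\omega)-\omega$ is the covariant derivative of an endomorphism of $D_x$. Since the $e_i$ are horizontal, $\varphi^*\omega_i-\omega_{i'}$ is exact, where $e_{i'}=\varphi(e_i)$. As $\varphi$ has degree $p$, we get $\res_{r^{1/p}}\omega_{i'}=p\res_r\omega_i=0$. So every $\omega_i$ has residue zero on both circles.

The zeros of $t$ between the two circles are the points $T=\zeta-1$, with $\zeta$ of order $p^m$ for a single $m$. By the residue theorem, the residues of $\omega_i$ at these points sum to zero. In the completion at such a point, $e_i$ becomes the endomorphism $\varphi^{-m}(e_i)$ of $D_\dR(V_x)$, and $\omega$ has residue $\nu_\xi$. The sum is thus $[K_m:\Q_p]\tr(\varphi^{-m}(e_i)\nu_\xi)$. We conclude that $\tr(e_i\nu_\xi)=0$ for all $i$.

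By Lemma \ref{rankone}, $\nu_\xi(d)=l(d)\,d_1$ for a linear form $l$. So $l(e_id_1)=\tr(e_i\nu_\xi)=0$ for all $i$. The Hodge line is generic, so the $e_id_1$ form a basis. Hence $l=0$, and $V_\xi$ is de Rham.
\end{proof}

\section{Eigenforms on definite unitary groups}\label{secunit}

Let $F$ be a CM field with maximal totally real subfield $F^+$, such that $F/F^+$ is unramified at all finite places and the odd prime $p$ splits completely in $F$. Let $G$ be the restriction of scalars to $\Q$ of a unitary group in $n\ge2$ variables for $F/F^+$, compact at infinity and quasi-split at all finite places. We choose a place of $F$ above each $v\mid p$ of $F^+$, with decomposition group $G_v\cong G_{\Q_p}$. This identifies $G(\Q_p)$ with $\prod_{v\mid p}\GL_n(\Q_p)$. The sets $Y_J$ are finite, so every eigensystem has pure parity.

We recall the properties of the Galois representations (\cite{Lab}, \cite[Theorem 2.3]{Gue}, \cite{Car}). An eigensystem $y$ of weight $\lambda$ has a semisimple representation $\rho_y\colon G_{F,S}\to\GL_n(\Qp)$ with $\rho_y^c\cong\rho_y^\vee(1-n)$. For each place $w$ of $F$ not above $S$ and split over $F^+$, there is $T_w\in\cH$ with $\tr\rho_y(\mathrm{Frob}_w)=y(T_w)$ for all $y$.

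Suppose that $\rho_y$ is irreducible. Then $y$ has a cuspidal base change to $\GL_{n/F}$, and $\Pi_y$ is a sum of copies of one irreducible representation $\bigotimes_{v\mid p}\pi_v$. The representation $\rho_y|_{G_v}$ is de Rham, and its Hodge filtration jumps at the integers $\lambda_{v,j}+n-j$. Local-global compatibility holds at all finite places. In particular, $\rho_y|_{G_v}$ is semistable if $\pi_v$ has Iwahori-fixed vectors, and its Weil--Deligne representation is tame if and only if $\pi_v$ has depth zero.

The next lemma links the two notions of hull.

\begin{lemma}\label{affinoid}
Let $\Sigma_0$ be a set of eigensystems of a fixed level $J\subset\prod_v\GL_n(\Z_p)$ and arbitrary weights. Let $x$ be an eigensystem in its hull, with $\overline\rho_x$ irreducible. Let $\Sigma$ be the set of $y\in\Sigma_0$ congruent to $x$ modulo the maximal ideal of $\Zp$. Then there is a Zariski closed subspace $\operatorname{Sp}A$ of an affinoid in the deformation space of $\overline\rho_x$ that contains $\Sigma$ and $x$, satisfies \ref{H1}, and has $x\in\hS$.
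\end{lemma}

\begin{proof}
Let $J'$ be the subgroup of elements of $J$ that are trivial modulo $p$. Let $\fa\subset\cH\otimes\cO$ be the annihilator of $H^0(Y_{J'},\cO/p)$, an ideal of finite index. Each $V_\mu$ has a $J$-stable $\cO$-lattice $\Lambda$ such that $J'$ acts trivially on $\Lambda/p$. So $H^0(Y_J,\Lambda)/p$ embeds in a sum of copies of $H^0(Y_{J'},\cO/p)$ and is killed by $\fa$. Hence $|y(h)|\le|p|$ for all $h\in\fa$ and $y\in\Sigma_0$, and then also for $y=x$.

Let $\fn\supset\fa$ be the maximal ideal determined by $x$. Let $e\in\cH\otimes\cO$ lift the corresponding idempotent of $(\cH\otimes\cO)/\fa$. Then $|y(e)|=1$ on $\Sigma\cup\{x\}$, and $|y(e)|\le|p|$ on $\Sigma_0\setminus\Sigma$. Applying Definition \ref{idef} to $he^j$ and letting $j\to\infty$ shows that $x$ lies in the hull of $\Sigma$. Choose $N$ with $\fn^Ne\subset\fa$. Then $|y(h)|\le|p|^{1/N}$ for all $h\in\fn$ and $y\in\Sigma\cup\{x\}$.

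Let $R$ be the universal deformation ring over $\cO$ of the representation $\overline\rho_x$ of $G_{F,S}$. By \cite{Cy} and Chebotarev's theorem, $R$ is topologically generated by finitely many elements $r_w=\tr\rho^{\mathrm{univ}}(\mathrm{Frob}_w)-x(T_w)$. The conditions $|r_w|\le|p|^{1/N}$ define an affinoid $\operatorname{Sp}A_0$ containing $\Sigma$ and $x$. Polynomials in the $r_w$ are dense in $A_0$, and their values on $\Sigma\cup\{x\}$ are those of Hecke operators. So $|a(x)|\le\|a\|_\Sigma$ for all $a\in A_0$. Let $A$ be the quotient of $A_0$ by the ideal of functions vanishing on $\Sigma$.
\end{proof}

\begin{thm}\label{iff}
Let $x$ be an eigensystem with $\overline\rho_x$ irreducible. The following are equivalent:
\begin{enumerate}
\item $\pi_v$ has depth zero for every $v\mid p$;
\item $x$ lies in the hull of the eigensystems of level $\prod_v\GL_n(\Z_p)$;
\item $x$ lies in the hull of the eigensystems of Iwahori level.
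\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Each $\pi_v$ is a subquotient of a representation parabolically induced from a supercuspidal representation of depth zero. Its invariants under $1+pM_n(\Z_p)$ are non-zero, and their constituents lie in a single Harish-Chandra series of $\GL_n(\F_p)$. Proposition \ref{parahoric} gives (ii). Clearly (ii) implies (iii).

Assume (iii), and apply Lemma \ref{affinoid} to the eigensystems of Iwahori level. For $y\in\Sigma$, the representation $\rho_y$ is irreducible, hence semistable at each $v\mid p$. Theorem \ref{tame}, applied to $\rho^{\mathrm{univ}}|_{G_v}$ over $A$, shows that the Weil--Deligne representation of $\rho_x|_{G_v}$ is tame. This gives (i).
\end{proof}

\begin{thm}\label{limit}
Let $x$ be an eigensystem of weight $\lambda$ such that $\overline\rho_x$ and $\rho_x|_{G_{F(\mu_{p^\infty})}}$ are irreducible. Let $P$ be a non-empty set of $p$-adic places at which $\pi_v$ is supercuspidal of depth zero and the Hodge line is generic. Put $J_v=\GL_n(\Z_p)$ for $v\in P$. For the other $v\mid p$, let $J_v\subset\GL_n(\Z_p)$ be open with $\pi_v^{J_v}\ne0$.

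Then there are eigensystems $y_1,y_2,\dots$ of tame level $K^p$ and level $J=\prod_vJ_v$ such that $\tr\rho_{y_i}\to\tr\rho_x$ uniformly on $G_{F,S}$. Their weights differ from $\lambda$ only in the first entries at the places of $P$, and these entries tend to infinity.
\end{thm}

\begin{proof}
Fix $m_0$. Let $\cW$ be the set of weights equal to $\lambda_v+m_v\mu_1$, with $m_v\ge m_0$, for $v\in P$, and to $\lambda_v$ for $v\notin P$. For $v\in P$, the invariants of $\pi_v$ under $1+pM_n(\Z_p)$ form an irreducible cuspidal representation of $\GL_n(\F_p)$. Take the product over $v\in P$ of the functions given by Lemma \ref{oneentry}. Proposition \ref{criterion} shows that $x$ lies in the hull of the eigensystems of level $J$ and weight in $\cW$. Let $A$ and $\Sigma$ be given by Lemma \ref{affinoid}, and let $\fm\subset A$ be the ideal of $x$.

For $v\in P$, the family $\rho^{\mathrm{univ}}|_{G_v}$ satisfies \ref{H1}--\ref{H4}. Theorem \ref{local} provides elements $b_{v,1},\dots,b_{v,n}\in\fm$. We claim that the $b_{v,i}$ span $\fm/\fm^2$.

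Let $\xi$ be a tangent vector that kills them, and $\rho_\xi$ the corresponding deformation of $\rho_x$. It is de Rham at $v\in P$ by Theorem \ref{local}(ii), and at the other $v\mid p$ by the second assertion of Lemma \ref{rankone}. The identity $\tr\rho^c=\tr\rho^\vee(1-n)$ holds on $\Sigma$, hence over $A$. By \cite{Cy}, $\rho_\xi^c\cong\rho_\xi^\vee(1-n)$. So the class of $\rho_\xi$ comes from $H^1(G_{F^+,S},\ad\rho_x)$, for the usual extension of $\ad\rho_x$ to $G_{F^+}$, and it is de Rham at $p$.

The local components of a cuspidal representation of $\GL_n$ are generic. By local-global compatibility, the local groups of $\ad\rho_x$ therefore satisfy $H^1_g=H^1_f$ above $p$ and $H^1=H^1_f$ away from $p$ \cite[\S1]{All}. Thus our class lies in $H^1_f(F^+,\ad\rho_x)$. Thorne \cite[Theorem A]{Tho} proves that this group vanishes for every polarizable, regular algebraic, cuspidal representation whose Galois representation is irreducible over $F(\mu_{p^\infty})$. So $\rho_\xi$ is the trivial deformation and $\xi=0$. This proves the claim.

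By the claim and Theorem \ref{local}(i), Lemma \ref{shilov} applies. It gives points $y\in\Sigma$ with $d_x(y)$ arbitrarily small. The generators $r_w$ of $R$ lie in $\fm$, and every element of $R$ is a power series in them over $\cO$. Hence
\[ \sup_{g\in G_{F,S}}|\tr\rho_y(g)-\tr\rho_x(g)|\le\max_w|r_w(y)|\le C\,d_x(y). \]
For each $i$, take $m_0=i$ and choose $y_i$ so that the left side is at most $p^{-i}$.
\end{proof}

\begin{thebibliography}{KRW}

\bibitem[All]{All} P. B. Allen, \emph{Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. 165 (2016).

\bibitem[Ami]{Ami} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964).

\bibitem[BDV]{BDV} F. Baldassarri, L. Di Vizio, \emph{Continuity of the radius of convergence of $p$-adic differential equations on Berkovich analytic spaces}, arXiv:0709.2008.

\bibitem[Ber]{Ber} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

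\bibitem[BC]{BC} L. Berger, P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).

\bibitem[BgV]{BdV} J. Bergstr\"om, S. de Vries, \emph{Periodicity of traces of Hecke operators modulo prime powers}, arXiv:2601.03029.

\bibitem[Bk]{Bk} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[Car]{Car} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012); \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).

\bibitem[Cy]{Cy} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).

\bibitem[CS]{CS} R. Coleman, W. Stein, \emph{Approximation of eigenforms of infinite slope by eigenforms of finite slope}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

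\bibitem[Con]{Con} A. Conti, \emph{$p$-adic rigidity of eigenforms of infinite slope}, arXiv preprint, 2024.

\bibitem[DM]{DM} F. Digne, J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge Univ. Press, 1991.

\bibitem[DGS]{DGS} B. Dwork, G. Gerotto, F. Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Stud. 133, 1994.

\bibitem[DR]{DR} B. Dwork, P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980).

\bibitem[EP]{EP} M. Emerton, V. Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. 7 (2020).

\bibitem[FS]{FS} J. Fintzen, S. W. Shin, \emph{Congruences of algebraic automorphic forms and supercuspidal representations}, Camb. J. Math. 9 (2021).

\bibitem[Fon]{Fon} J.-M. Fontaine, \emph{Arithm\'etique des repr\'esentations galoisiennes $p$-adiques}, Ast\'erisque 295 (2004).

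\bibitem[Gue]{Gue} L. Guerberoff, \emph{Modularity lifting theorems for Galois representations of unitary type}, Compos. Math. 147 (2011).

\bibitem[Kap]{Kap} I. Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950).

\bibitem[Ked]{Ked} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.

\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

\bibitem[KRW]{KRW} I. Kiming, N. Rustom, G. Wiese, \emph{On certain finiteness questions in the arithmetic of modular forms}, J. Lond. Math. Soc. 94 (2016).

\bibitem[Kis]{Kis} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

\bibitem[Lab]{Lab} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in: On the stabilization of the trace formula, Int. Press, 2011.

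\bibitem[NT]{NT} J. Newton, J. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).

\bibitem[Tho]{Tho} J. Thorne, \emph{On the vanishing of adjoint Bloch--Kato Selmer groups of irreducible automorphic Galois representations}, arXiv:2207.04925.

\bibitem[Urb]{Urb} E. Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. 174 (2011).

\end{thebibliography}

\end{document}
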